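# The sharp modulus of continuity of conic support measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider proved that the support measures $\Omega_k$ of convex cones in $\mathbb R^d$ are $\frac12$-Hölder continuous from the angular Hausdorff metric to the bounded Lipschitz metric, with an unspecified constant depending on $d$. We determine the modulus of continuity up to absolute constants, simultaneously in the dimension $d\ge3$, the index $k$ and the distance $\delta$. It is
$$\min\{1,\ (d/m)^{1/4}\sqrt\delta+\sqrt{md}\,\delta\},\qquad m=\min\{k,d-k\}.$$
The upper bounds are summable in $k$. For $C^2$ test functions we improve the exponent from $\frac12$ to $1$, and we show that the optimal exponent in the Lévy–Prokhorov metric is $\frac13$.

## 1. Introduction

A *cone* is a closed convex cone $C\ne\{0\}$ in $\mathbb R^d$, $d\ge2$. We write $C^\circ$ for its polar, $\Pi_C$ for the metric projection, and $g$ for a standard Gaussian vector. Unless stated otherwise, the symbols $\lesssim,\gtrsim,\asymp,O(\cdot)$ hide **absolute** constants.

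The angular Hausdorff distance $\delta_a(C,D)\in[0,\pi/2]$ is characterized as follows: $\sin\delta_a(C,D)$ is the least $s\ge0$ such that $\operatorname{dist}(x,D)\le s|x|$ on $C$ and $\operatorname{dist}(x,C)\le s|x|$ on $D$. Since $\operatorname{dist}(x,D)=\max\{\langle x,y\rangle:y\in D^\circ,\ |y|\le1\}$, this is also the least $s\ge 0$ with
$$\langle x,y\rangle\le s|x||y|\qquad\text{for }(x,y)\in(C\times D^\circ)\cup(D\times C^\circ).\tag{1}$$
In particular, polarity preserves $\delta_a$ on cones other than $\mathbb R^d$.

For $1\le k\le d-1$ we regard the conic support measure $\Omega_k(C)$ as a measure on $\Sigma=S^{d-1}\times S^{d-1}\subset\mathbb R^{2d}$. If $C$ is polyhedral, $\Omega_k(C,Z)$ is the probability that $\Pi_Cg$ lies in the relative interior of a $k$-face and
$$\big(\Pi_Cg/|\Pi_Cg|,\ \Pi_{C^\circ}g/|\Pi_{C^\circ}g|\big)\in Z.$$
Polyhedral cones are dense [6, Fact 7.4], and $\Omega_k$ extends weakly continuously to all cones (Glasauer; see [7, Theorem 3.3]). Its total mass is the conic intrinsic volume $v_k(C)$. The numbers $v_0(C),\dots,v_d(C)$ are continuous in $C$ and sum to $1$ [6].

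The bounded Lipschitz distance is
$$d_{bL}(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ \|f\|_\infty\le1,\ \operatorname{Lip}f\le1\Big\}.$$
The Lévy–Prokhorov distance $d_{LP}(\mu,\nu)$ is the infimum of all $r>0$ such that $\mu(Z)\le\nu(Z^r)+r$ and $\nu(Z)\le\mu(Z^r)+r$ for all closed $Z$. Here $Z^r$ is the open $r$-neighbourhood of $Z$.

### Previous results

The best previous estimate that I know of is Schneider's [7, Theorem 4.1]: if $\delta_a(C,D)\le1$, then
$$d_{bL}(\Omega_k(C),\Omega_k(D))\le c(d)\,\delta_a(C,D)^{1/2}.\tag{2}$$
The constant arises from inverting a system of local Steiner formulas and is not estimated. Through $d_{LP}\lesssim d_{bL}^{1/2}$, inequality (2) gives the exponent $\frac14$ for $d_{LP}$.

Hug and Schneider [4], building on Chazal, Cohen-Steiner and Mérigot [1], had proved the analogue of (2) for convex bodies. They also showed that the exponent $\frac12$ is optimal there in fixed dimension.

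For the total masses, Takemura and Kuriki [8] express $v_k(C)$ as a multiple of a mixed volume of the intersections of $C$ and $C^\circ$ with the unit ball; see Fu and Wang [3] for general cones. Hence $v_k$ is Lipschitz in each fixed dimension.

Conic integral geometry is mostly applied in high dimensions, where the dependence on $d$ is essential.

### New results

Put $m_k=\min\{k,d-k\}$ and $N_k=\sqrt{\max\{k,1\}\max\{d-k,1\}}$. Thus $N_k\asymp\sqrt{m_kd}$ for $1\le k\le d-1$.

**Theorem 1.** *Let $d\ge3$, $1\le k\le d-1$ and $0<\delta\le\pi/2$. With suprema over all cones satisfying $\delta_a(C,D)\le\delta$,*
$$\sup d_{bL}(\Omega_k(C),\Omega_k(D))\asymp\min\Big\{1,\ \Big(\frac d{m_k}\Big)^{1/4}\sqrt\delta+\sqrt{m_kd}\;\delta\Big\},$$
$$\sup|v_k(C)-v_k(D)|\asymp\min\{1,\ \sqrt{m_kd}\;\delta\}.$$

With $\eta=N_k\delta$, the first right-hand side is of order $\min\{1,\sqrt{\eta/m_k}+\eta\}$. This is at most $2\sqrt\eta$ and equals $1$ at $\eta=1$. So the best constant in (2) for a given $k$ has order $(k(d-k))^{1/4}$, and **the best $c(d)$ has order $\sqrt d$**.

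The upper bounds follow from a stronger statement. For $f\in C^2(\mathbb R^{2d})$, let $\|f\|_{C^2}=\max_\Sigma(|f|+|\nabla f|+\|\nabla^2f\|)$. All matrix norms are operator norms.

**Theorem 2.** *Let $C,D$ be cones, and put $\delta=\delta_a(C,D)$, $\eta_k=N_k\delta$ and $\Delta_k(f)=\int f\,d\Omega_k(D)-\int f\,d\Omega_k(C)$. There are weights $w_0,\dots,w_d\ge0$, depending only on $C,D$, with $\sum_kw_k\lesssim1$, such that:*

- *(a) $|v_k(C)-v_k(D)|\le w_k\eta_k$ for $0\le k\le d$;*
- *(b) $|\Delta_k(f)|\le w_k\big(\eta_k\|f\|_\infty+\sqrt{\eta_k/m_k}\,\operatorname{Lip}f\big)$ for $1\le k\le d-1$ and Lipschitz $f:\Sigma\to\mathbb R$;*
- *(c) $|\Delta_k(f)|\le w_k\,d\,\delta\,\|f\|_{C^2}$ for $1\le k\le d-1$ and $f\in C^2(\mathbb R^{2d})$.*

In particular,
$$\sum_{k=1}^{d-1}d_{bL}(\Omega_k(C),\Omega_k(D))\lesssim\min\{1,d^{1/4}\sqrt\delta+d\delta\},\qquad\sum_{k=0}^d|v_k(C)-v_k(D)|\lesssim\min\{1,d\delta\}.$$
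Both bounds are sharp for $d\ge3$, by Theorem 1 with $k=1$ and $k=\lfloor d/2\rfloor$.

**Theorem 3.** *For $1\le k\le d-1$,*
$$d_{LP}(\Omega_k(C),\Omega_k(D))\lesssim\big(d\,\delta_a(C,D)\big)^{1/3}.$$
*For each $d\ge3$ and each such $k$, the exponent $\frac13$ cannot be increased, even if the constant may depend on $d$.*

**Method.** We avoid inverting a Steiner formula. Instead we isolate $\Omega_k$ by a nonnegative polynomial in the Jacobian of $\Pi_C$, and differentiate along the segment from $\Pi_C$ to $\Pi_D$. The first step is in the spirit of Hessian measures [2], and the second is a form of the homotopy formula familiar from the theory of normal cycles. The sharp constants come from a cancellation specific to cones, isolated in Lemma 6.

## 2. A variation formula

### Matrix identities

Let $A$ be symmetric with eigenvalues $\lambda_1,\dots,\lambda_d\in[0,1]$, and put $M=I-A+zA$. Define scalars $p_j=p_j(A)$ and matrices $B_j=B_j(A)$ by
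$$\det M=\sum_jp_jz^j,\qquad\operatorname{adj}M=\sum_jB_jz^j,$$
with coefficients outside the natural ranges equal to zero.

Then $p_j$ is the probability that a sum of independent Bernoulli$(\lambda_i)$ variables equals $j$. So $p_j\ge0$ and $\sum_j p_j=1$. Diagonalizing $A$ shows that the $B_j$ are positive semidefinite and commute with $A$.

The identity $M\operatorname{adj}M=(\det M)I$ gives $(I-A)B_j+AB_{j-1}=p_jI$. Writing $B_j=(I-A)B_j+AB_j$, we obtain
$$0\preceq B_j\preceq(p_j+p_{j+1})I,\tag{3}$$
$$B_j=p_{j+1}I+(B_j-B_{j+1})(I-A)=p_jI+(B_j-B_{j-1})A.\tag{4}$$
Using also $\partial_z\det M=\operatorname{tr}(A\operatorname{adj}M)$, we get
$$\operatorname{tr}(AB_j)=(j+1)p_{j+1},\qquad\operatorname{tr}((I-A)B_j)=(d-j)p_j.\tag{5}$$

### Interpolating two projections

Let $C_0,C_1$ be cones at distance $\delta$. For $i=0,1$ consider the following functions of $g\in\mathbb R^d$:
$$x_i=\Pi_{C_i}g,\qquad y_i=g-x_i,\qquad A_i=D\Pi_{C_i}(g).$$
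By Moreau's decomposition, $y_i\in C_i^\circ$ and $\langle x_i,y_i\rangle=0$. The map $\Pi_{C_i}$ is $1$-Lipschitz and is the gradient of the convex function $\frac12|x_i|^2$. Hence $A_i$ exists almost everywhere, is symmetric, and satisfies $0\preceq A_i\preceq I$. Since $\Pi_{C_i}(sx_i+s'y_i)=sx_i$ for $s,s'>0$,
$$A_ix_i=x_i,\qquad A_iy_i=0.\tag{6}$$

For $t\in[0,1]$ put
$$x=(1-t)x_0+tx_1,\qquad y=g-x,\qquad A=(1-t)A_0+tA_1.$$
Also put
$$h=x_1-x_0=y_0-y_1,\qquad\psi=\tfrac12(|x_1|^2-|x_0|^2),$$
so that $h=\nabla\psi$. By (1),
$$|h|^2=\alpha+\beta,\qquad\alpha:=\langle x_1,y_0\rangle\le\delta|x_1||y_0|,\qquad\beta:=\langle x_0,y_1\rangle\le\delta|x_0||y_1|.\tag{7}$$

**Lemma 4.** *For $G\in C_c^\infty(\mathbb R^d\times\mathbb R^d)$ and $0\le k\le d$,*
$$\mathbb E[G(x_1,y_1)p_k(A_1)]-\mathbb E[G(x_0,y_0)p_k(A_0)]=\int_0^1\mathbb E\big[\langle\nabla_xG-Gg,B_kh\rangle-\langle\nabla_yG-Gg,B_{k-1}h\rangle\big]dt.$$
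*On the right, $G$ and its derivatives are evaluated at $(x,y)$, and $B_j=B_j(A)$. Moreover, for each $t$ the field $g\mapsto B_j(A)$ is divergence-free in the sense of distributions.*

*Proof.* Let $\gamma$ be the Gaussian density and put $F(x,y)=G(x,y)\gamma(x+y)$. First replace $x_0,x_1$ by their mollifications, keeping $y_i=g-x_i$.

The symmetric matrix $M=I+(z-1)A$ is the Jacobian of $g\mapsto g+(z-1)x$. By Piola's identity, $\operatorname{adj}M$ is divergence-free. Consequently
$$\partial_t\det M=(z-1)\operatorname{tr}(\operatorname{adj}M\,Dh)=(z-1)\operatorname{div}((\operatorname{adj}M)h).$$
Since $x+y=g$, the function $g\mapsto F(x,y)$ is supported in a fixed ball. Integration by parts gives
$$\frac d{dt}\int F\det M\,dg=\int\Big(\langle\nabla_xF-\nabla_yF,h\rangle\det M-(z-1)\langle A\nabla_xF+(I-A)\nabla_yF,(\operatorname{adj}M)h\rangle\Big)dg.$$
Now use $(\det M)I=M\operatorname{adj}M$, together with $M-(z-1)A=I$ and $M+(z-1)(I-A)=zI$. The right side becomes
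$$\int\langle\nabla_xF-z\nabla_yF,(\operatorname{adj}M)h\rangle\,dg.$$
Take the coefficient of $z^k$, use $\nabla\gamma(g)=-g\gamma(g)$, and integrate in $t$. This proves the formula for the mollified maps.

These maps converge locally uniformly, and their Jacobians converge boundedly almost everywhere. Both assertions pass to the limit by dominated convergence. ∎

Let $\chi_j,\chi'_j$ denote independent chi variables with $j$ degrees of freedom, with $\chi_0=\chi_0'=0$. The next lemma identifies the individual summands in the Master Steiner formula of McCoy and Tropp [6] and in its localization [7, Theorem 3.4]. The polyhedral step is McCoy and Tropp's argument.

**Lemma 5.** *Let $C$ be a cone, $x=\Pi_Cg$, $y=g-x$ and $A=D\Pi_C(g)$. For $1\le k\le d-1$ and bounded Borel $G$,*
$$\mathbb E[G(x,y)p_k(A)]=\int_\Sigma\mathbb E\,G(\chi_ku,\chi'_{d-k}v)\,\Omega_k(C,d(u,v)).$$
*For $0\le k\le d$ and bounded Borel $G_0$,*
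$$\mathbb E[G_0(|x|,|y|)p_k(A)]=v_k(C)\,\mathbb E\,G_0(\chi_k,\chi'_{d-k}).$$

*Proof.* Let $C$ be polyhedral. Almost every $g$ lies in one of the open sets $\operatorname{relint}F+\operatorname{relint}N(F)$, where $F$ is a face and $N(F)$ is its normal cone. On this set $\Pi_C$ is the orthogonal projection onto $\operatorname{span}F$, so $p_k(A)=\mathbf 1_{\{\dim F=k\}}$. Membership in the set restricts only the directions of the components of $g$ in $\operatorname{span}F$ and in its orthogonal complement. Their lengths are independent chi variables, independent of the directions. Summing over faces proves both formulas.

For general $C$, take polyhedral cones converging to $C$. Let $G$ be smooth and compactly supported, and let $G_0(r,s)$ be a smooth compactly supported function of $(r^2,s^2)$. The right sides converge by weak continuity. The left sides converge by Lemma 4, since $\|B_j\|\le1$ by (3) and $|h|^2\le2\delta|g|^2$ by (7). These test functions determine the finite measures involved, so the formulas hold for all bounded Borel functions. ∎

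Since $p_{d-k}(I-A)=p_k(A)$, the measure $\Omega_{d-k}(C^\circ)$ is the image of $\Omega_k(C)$ under $(u,v)\mapsto(v,u)$. In the lower bounds we may therefore interchange $k$ and $d-k$.

## 3. Proof of Theorem 2

Use the notation of Section 2 with $C_0=C$ and $C_1=D$. Fix $k$ and put
$$a=\sqrt{\max\{k,1\}},\qquad b=\sqrt{\max\{d-k,1\}},\qquad\eta=\eta_k=ab\delta.$$
If $\eta>1/18$, all assertions hold trivially with $w_k=18(v_k(C)+v_k(D))$; for (c), note that $\eta\le d\delta$. These weights sum to at most $36$.

Assume from now on that $\eta\le1/18$. Define
$$q_k=\sum_{|j-k|\le2}p_j(A),\qquad\bar q_k=\int_0^1\mathbb E\,q_k\,dt.$$
Then $\sum_k\bar q_k\le5$. It suffices to prove (a)–(c) with $w_k$ an absolute multiple of $\bar q_k$.

**Lemma 6.** *At almost every point where $|x|\le2a$ and $|y|\le2b$, we have $|h|^2\le18\eta$ and $|\psi|\le9\eta$. Moreover, for $j\in\{k-1,k\}$,*
$$|\langle x,B_jh\rangle|\le14\eta q_k,\qquad|\langle y,B_jh\rangle|\le14\eta q_k.$$

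*Proof.* We have $|x_i|\le a(2+|h|)$ and $|y_i|\le b(2+|h|)$. By (7), $\alpha,\beta\le\eta(2+|h|)^2$. Hence $|h|\le(2+|h|)/3$, that is, $|h|\le1$. Thus $\alpha,\beta\le9\eta$ and $|h|^2\le18\eta$. Since $\alpha+\beta\ge0$, also $|\alpha|,|\beta|\le9\eta$.

Orthogonality of $x_i$ and $y_i$ gives
$$\langle x_0,h\rangle=\langle y_1,h\rangle=-\beta,\qquad\langle x_1,h\rangle=\langle y_0,h\rangle=\alpha.$$
Therefore $\langle x,h\rangle$, $\langle y,h\rangle$ and $\psi=\frac12\langle x_0+x_1,h\rangle$ all have absolute value at most $9\eta$.

Next, $x-x_0=y_0-y=th$ and $x_1-x=y-y_1=(1-t)h$. So (6) gives
$$(I-A)x=Ay=t(1-t)(A_1-A_0)h.$$
This vector has length at most $|h|/4$. By (3), $0\preceq B_i\preceq q_kI$ for $k-2\le i\le k+1$, so $\|B_j-B_{j\pm1}\|\le q_k$. Apply the first identity in (4) to $x$ and the second to $y$. In both cases we obtain the bound $q_k(9\eta+|h|^2/4)\le14\eta q_k$. ∎

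**Localization.** Fix a smooth function $\phi:[0,\infty)\to[0,1]$ supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,\frac32]$. Put
$$H(x,y)=\phi(|x|/a)\,\phi(|y|/b).$$
If $k=0$, modify $\phi$ in the first factor to equal $1$ on all of $[0,\frac32]$. If $k=d$, do the same in the second factor.

Let $\kappa$ be the expectation of $H$ when $|x|=\chi_k$ and $|y|=\chi'_{d-k}$. Then $\kappa\gtrsim1$, because $\mathbb P(\frac12\le\chi_j/\sqrt j\le\frac32)$ is positive for every $j\ge1$ and tends to $1$.

We may assume that $f$ is smooth on $\mathbb R^{2d}$. In (b), extend $f$ with the same bounds and mollify; in (c), just mollify. Put $\hat f(x,y)=f(x/|x|,y/|y|)$. For (a), put $\hat f\equiv1$ and interpret $\Delta_k(1)$ as $v_k(D)-v_k(C)$.

Apply Lemmas 4 and 5 to $G=H\hat f$. The gradients $\nabla_xH$ and $\nabla_yH$ are scalar multiples of $x$ and $y$ respectively, with factors $O(1)$. Also $g=x+y$. So Lemma 6 controls every term in which $\hat f$ is not differentiated, and
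$$\kappa\Delta_k(f)=O(\bar q_k\eta\|f\|_\infty)+\int_0^1\mathbb E\big[\langle U,B_kh\rangle-\langle V,B_{k-1}h\rangle\big]dt,\tag{8}$$
where $U=H\nabla_x\hat f$ and $V=H\nabla_y\hat f$.

**Proof of (a).** Here $U=V=0$, so (8) is the assertion.

**Proof of (b).** We have $|U|\le4\operatorname{Lip}f/a$, $|V|\le4\operatorname{Lip}f/b$ and $\min\{a,b\}=\sqrt{m_k}$. By (3) and Lemma 6, the integral in (8) is $O(\bar q_k\sqrt{\eta/m_k}\operatorname{Lip}f)$.

**Proof of (c).** Let $\|f\|_{C^2}\le1$. The vector field $g\mapsto\psi\gamma\,U(x,y)$ is Lipschitz with compact support. Since $B_k$ is bounded and divergence-free and $h=\nabla\psi$, integration by parts gives
$$\mathbb E\langle U,B_kh\rangle=-\mathbb E\Big[\psi\Big(\operatorname{tr}(AB_kD_xU)+\operatorname{tr}((I-A)B_kD_yU)-\langle g,B_kU\rangle\Big)\Big].$$
The chain rule gives
$$|U|\lesssim1/a,\qquad\|D_xU\|\lesssim1/a^2,\qquad\|D_yU\|\lesssim1/(ab),$$
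and $|g|\le2(a+b)$ on the support of $U$.

For $j\in\{k-1,k\}$, the positive semidefinite matrices $AB_j$ and $(I-A)B_j$ have traces at most $2a^2q_k$ and $2b^2q_k$ respectively, by (5). Recall that $|\operatorname{tr}(PX)|\le\|X\|\operatorname{tr}P$ for $P\succeq0$. Together with $|\psi|\le9\eta$, this yields
$$|\mathbb E\langle U,B_kh\rangle|\lesssim\eta(1+b/a)\,\mathbb E\,q_k.$$
In the same way, $|\mathbb E\langle V,B_{k-1}h\rangle|\lesssim\eta(1+a/b)\,\mathbb E\,q_k$. Finally,
$$\eta(1+a/b+b/a)=\delta(ab+a^2+b^2)\le2d\delta,$$
so (8) proves (c). ∎

Since all the measures have mass at most $1$, this also proves the upper bounds in Theorem 1.

## 4. The lower bounds in Theorem 1

Throughout this section $d\ge3$, $1\le k\le d-1$ and $m=m_k$. The main examples are obtained by rotating low-dimensional polyhedral cones.

**Lemma 7.** *Let $E$ be a Euclidean space and $K\subset E\times\mathbb R^2$ a polyhedral cone. Suppose that*
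$$\widetilde K=\{(w,\xi,\zeta)\in E\times\mathbb R^\ell\times\mathbb R^n:(w,|\xi|,|\zeta|)\in K\}$$
*is convex. Let $g=(W,X,Y)$ with $R=|X|>0$ and $Q=|Y|>0$. Suppose that $\Pi_K(W,R,Q)=(w,\rho,\sigma)$ with $\rho,\sigma>0$, and that $\Pi_K$ agrees near $(W,R,Q)$ with an orthogonal projection of rank $i$. Then $\Pi_{\widetilde K}g=(w,\rho X/R,\sigma Y/Q)$, and $A=D\Pi_{\widetilde K}(g)$ satisfies*
$$\sum_jp_j(A)z^j=z^i\Big(1-\frac\rho R+z\frac\rho R\Big)^{\ell-1}\Big(1-\frac\sigma Q+z\frac\sigma Q\Big)^{n-1}.\tag{9}$$

*Proof.* The map $(w,\xi,\zeta)\mapsto(w,|\xi|,|\zeta|)$ is $1$-Lipschitz, so $\operatorname{dist}(g,\widetilde K)\ge\operatorname{dist}((W,R,Q),K)$. The stated point lies in $\widetilde K$ and attains this bound.

The same formula holds near $g$. Its derivative acts as $D\Pi_K$ on the sum of $E$ and the two radial directions. It acts as $\rho/R$ on $X^\perp\subset\mathbb R^\ell$ and as $\sigma/Q$ on $Y^\perp\subset\mathbb R^n$. This gives (9). ∎

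### 4.1 The linear term

**Proposition 8.** *There are cones $C_\theta\subset\mathbb R^d$, $0\le\theta\le\frac12$, such that*
$$\delta_a(C_\theta,C_{\theta'})\lesssim|\theta-\theta'|/N_k,\qquad|v_k(C_0)-v_k(C_{1/2})|\gtrsim1.$$

*Proof.* For positive integers $\ell,n$, define
$$C_\theta=\Big\{(t,\xi,\zeta)\in\mathbb R\times\mathbb R^\ell\times\mathbb R^n:\ \frac{|\xi|}{\sqrt\ell}\le t,\quad\theta\frac{|\xi|}{\sqrt\ell}+\sqrt n\,|\zeta|\le t\Big\}.$$
A point of $C_\theta$ can be moved into $C_{\theta'}$ by shortening $\zeta$ by at most $|\theta-\theta'||\xi|/\sqrt{\ell n}$. Indeed, the first inequality guarantees that $\zeta=0$ is always admissible. Thus
$$\delta_a(C_\theta,C_{\theta'})\lesssim|\theta-\theta'|/\sqrt{\ell n}.$$

We compute the limit of the intrinsic volumes as $\min\{\ell,n\}\to\infty$. Write $g=(T,X,Y)$, $R=|X|$ and $Q=|Y|$. Then $R/\sqrt\ell\to1$ and $Q/\sqrt n\to1$ in probability. We have $C_\theta=\widetilde K$, where $K\subset\mathbb R^3$ is the intersection of two half-spaces with outer normals
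$$(-1,1/\sqrt\ell,0),\qquad(-1,\theta/\sqrt\ell,\sqrt n).$$

Fix $T\ne0$. We seek $\Pi_K(T,R,Q)$ in the form $(t,\rho,\sigma)=(t,\sqrt\ell\,r,s/\sqrt n)$, with multipliers $\mu,\lambda$ for these two normals. Consider the linear system
$$T=t-\mu-\lambda,\qquad\frac R{\sqrt\ell}=r+\frac{\mu+\theta\lambda}\ell,\qquad\frac Q{\sqrt n}=\lambda+\frac sn,\qquad\theta r+s=t,$$
supplemented by $\mu=0$ if $T>0$, and by $r=t$ if $T<0$. The limiting system has the unique solution
$$r=\lambda=1,\qquad t=1+T^+,\qquad\mu=T^-,\qquad s=1-\theta+T^+,$$
where $T^\pm=\max\{\pm T,0\}$. Hence the solutions converge to this one.

Near the limit, $r,s,\lambda>0$. In addition, $r<t$ if $T>0$, and $\mu>0$ if $T<0$. So the solution is indeed the projection, and Lemma 7 applies with $i=1+\mathbf 1_{\{T>0\}}$. Moreover,
$$\ell(1-\rho/R)\to\theta+T^-,\qquad n\sigma/Q\to1-\theta+T^+.$$
Now use (9), the Poisson limit of binomial laws, Lemma 5 and bounded convergence. For each $j\in\mathbb Z$ we get
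$$v_{\ell+j}(C_\theta)\to\mathbb P(J_\theta=j),\qquad J_\theta=\mathbf 1_{\{T>0\}}-\operatorname{Poi}(\theta+T^-)+\operatorname{Poi}(1-\theta+T^+),$$
where the Poisson variables are independent given $T$.

Since $\mathbb EJ_\theta=\frac32-2\theta$, there is a fixed integer $j_0$ with $\mathbb P(J_0=j_0)\ne\mathbb P(J_{1/2}=j_0)$. Choose $\ell=k-j_0$ and $n=d-1-\ell$. For a sufficiently large absolute constant $m_0$ and all $m\ge m_0$, we have $\sqrt{\ell n}\asymp N_k$ and the proposition follows.

If $m<m_0$, we may assume by polarity that $k\ge d-k$. Then $k\ge2$ and $N_k\asymp\sqrt{k-1}$. Take instead
$$C_\theta=\{(t,\xi)\in\mathbb R\times\mathbb R^{k-1}:\theta|\xi|/\sqrt{k-1}\le t\}\times\{0\}^{d-k}.$$
Changing $t$ shows that $\delta_a(C_\theta,C_{\theta'})\lesssim|\theta-\theta'|/\sqrt{k-1}$. Here $v_k(C_\theta)$ is the Gaussian measure of $C_\theta$ in $\mathbb R^k$. Hence
$$v_k(C_0)-v_k(C_{1/2})=\mathbb P\Big(0\le T<\frac{\chi_{k-1}}{2\sqrt{k-1}}\Big)\gtrsim1.\qquad∎$$

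Divide $[0,\frac12]$ into $\lceil c/(N_k\delta)\rceil$ equal intervals, where $c$ is a large absolute constant. Consecutive cones are then at distance at most $\delta$, and some consecutive pair $C,D$ satisfies
$$d_{bL}(\Omega_k(C),\Omega_k(D))\ge|v_k(C)-v_k(D)|\gtrsim\min\{1,N_k\delta\}.\tag{10}$$

### 4.2 The square-root term

As in the Euclidean example of Hug and Schneider [4], we discretize the normals. Here this must be done uniformly in $d$ and $k$.

**Proposition 9.** *For $0<\varepsilon\le\frac14$ there are cones $C,D$ with*
$$\delta_a(C,D)\lesssim\varepsilon^2/N_k,\qquad d_{bL}(\Omega_k(C),\Omega_k(D))\gtrsim\varepsilon/\sqrt m.$$

*Proof.* For every integer $L\ge2$ we construct cones $C_1,\dots,C_L$ and closed sets $Z_1,\dots,Z_L\subset\Sigma$ such that, for $i\ne j$,
$$\delta_a(C_i,C_j)\lesssim\frac{\varepsilon^2}{N_k},\qquad\Omega_k(C_i,Z_i)\ge c_0,\qquad\operatorname{dist}(Z_i,Z_j)\gtrsim\frac\varepsilon{L\sqrt m}.\tag{11}$$
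Here $c_0>0$ and the implied constants are absolute, and in particular independent of $L$.

This suffices. Take $L=\lceil2/c_0\rceil$, and choose $r_0\le1$ with $r_0\asymp\varepsilon/\sqrt m$ so that the $r_0$-neighbourhoods of the $Z_i$ are disjoint. The functions $f_i=(r_0-\operatorname{dist}(\cdot,Z_i))^+$ are admissible in $d_{bL}$ and have sum at most $r_0$. So for some $i$,
$$\int f_i\,d\Omega_k(C_1)\le\frac{r_0}L\le\frac{c_0r_0}2,\qquad\text{while}\qquad\int f_i\,d\Omega_k(C_i)\ge c_0r_0.$$

By polarity, assume $k\ge d-k=m$. We first treat $k\ge3$, and put $\ell=k-2$.

*The cones.* Let $\Lambda_i=(i\varepsilon/L+\varepsilon\mathbb Z)\cap[-1,1]$ and $c_\tau=1-\tau^2/2$. Writing $r=\rho/\sqrt\ell$, let $K_i$ be the set of $(s,t,\rho,\sigma)\in\mathbb R^4$ with
$$|s|+r\le t,\qquad\tau s+c_\tau r+\sqrt m\,\sigma\le t\quad\text{for all }\tau\in\Lambda_i\cup\{-1,1\}.$$
Put $C_i=\widetilde K_i\subset\mathbb R^2\times\mathbb R^\ell\times\mathbb R^m=\mathbb R^d$. This cone is convex, because the coefficients of $\rho$ and $\sigma$ are nonnegative.

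*Their distance.* For $r>0$,
$$\tau s+c_\tau r=r+\frac{s^2}{2r}-\frac r2\Big(\tau-\frac sr\Big)^2.\tag{12}$$
Consider the maximum of the left side over $\tau\in\Lambda_i\cup\{\pm1\}$. If $|s|\ge r\ge0$, it is attained at $\pm1$ and does not depend on $i$. If $|s|<r$, its values for different $i$ differ by at most $r\varepsilon^2/2$. It never exceeds $|s|+r$, so $\zeta=0$ is always admissible.

Thus shortening $\zeta$ by at most $\varepsilon^2|\xi|/(2\sqrt{\ell m})$ moves a point $(s,t,\xi,\zeta)$ of $C_i$ into $C_j$. Since $\sqrt{\ell m}\asymp N_k$, the first condition in (11) holds.

*The mass on the facets.* There are at least $1/(2\varepsilon)$ numbers $\tau\in\Lambda_i$ with $|\tau|\le\frac12$. Fix one of them. The corresponding constraint has outer normal
$$\nu_\tau=(\tau,-1,c_\tau/\sqrt\ell,\sqrt m).$$
Let $(s,t,\rho,\lambda)$ range over the region
$$\sqrt\ell<\rho<\sqrt\ell+1,\qquad|s/r-\tau|<\varepsilon/2,\qquad5<t<6,\qquad1<\lambda<1+1/\sqrt m,$$
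which has volume at least $\varepsilon/\sqrt m$. Define
$$\sigma=\frac{t-\tau s-c_\tau r}{\sqrt m},\qquad(S,T,R,Q)=(s,t,\rho,\sigma)+\lambda\nu_\tau.$$
Then $1<r<2$, $|s|<2$ and $2<\sqrt m\,\sigma<7$. In particular $|s|+r<t$. By (12), the point $(s,t,\rho,\sigma)$ lies in $K_i$ and only the constraint indexed by $\tau$ is active. So Lemma 7 applies with rank $3$.

We have $R/\rho\le1+2/\ell$ and $Q/(Q-\sigma)\le1+7/m$. Since $k=3+(\ell-1)$, formula (9) gives
$$p_k(A)\ge(\rho/R)^{\ell-1}(1-\sigma/Q)^{m-1}\ge e^{-9}.\tag{13}$$

The linear map $(s,t,\rho,\lambda)\mapsto(S,T,R,Q)$ has absolute determinant $|\nu_\tau|^2/\sqrt m\ge\sqrt m$. The image of our region therefore has volume at least $\varepsilon$. It lies in the box
$$|S|\le3,\qquad|T|\le5,\qquad0\le R-\sqrt\ell\le3,\qquad0\le Q-\sqrt m\le8.$$
For Gaussian $g=(S,T,X,Y)$, the density of $(S,T,|X|,|Y|)$ is $\gtrsim1$ on this box. Indeed, the density of $\chi_j$ at $\sqrt j$ is $\gtrsim1$ by Stirling's formula. Its logarithmic derivative at $\sqrt j+u$ is at least $-1-2u$ for $u\ge0$.

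Thus each of our values of $\tau$ gives an event of probability $\gtrsim\varepsilon$ on which (13) holds. These events are disjoint, since they correspond to different facets of $K_i$. On the event for $\tau$, the first coordinate of the unit vector in the direction $g-\Pi_{C_i}g$ is $\omega(\tau):=\tau/|\nu_\tau|$.

Let $Z_i$ be the set of $(u,v)\in\Sigma$ for which the first coordinate of $v$ belongs to $\omega(\Lambda_i)$. Lemma 5 gives $\Omega_k(C_i,Z_i)\gtrsim1$, which is the second condition in (11).

*Separation.* On $[-1,1]$,
$$\omega'(\tau)=\frac{1+m+(c_\tau^2+\tau^2c_\tau)/\ell}{|\nu_\tau|^3}\ge\frac{m+1}{(m+3)^{3/2}}\gtrsim\frac1{\sqrt m}.$$
Distinct sets $\Lambda_i$ are at distance at least $\varepsilon/L$. This proves the third condition in (11).

*The remaining cases* are $k=2$ and $d\in\{3,4\}$. Let $n=\lceil1/\varepsilon\rceil$, and let $P_n\subset\mathbb R^3$ be the cone over a regular $n$-gon inscribed in the unit circle at height $1$. Rotate $P_n$ about its axis through $2\pi i/(nL)$, and take the product with $\{0\}^{d-3}$ to obtain $C_i$. Comparison with the circular cone gives $\delta_a(C_i,C_j)\lesssim n^{-2}$.

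Let $Z_i$ consist of the pairs $(u,v)$ for which the $\mathbb R^3$-component of $v$ has length at least $\frac12$ and is an outer facet normal of the $i$th rotated cone. There are $n$ facets, each of angle $\gtrsim1/n$, so $\Omega_2(C_i,Z_i)\gtrsim1$. Facet normals of different rotated cones make angles $\gtrsim1/(nL)$. Hence (11) holds here too. ∎

**End of the proof of Theorem 1.** Put $\eta=N_k\delta$. Inequality (10) gives the lower bound for $v_k$, and also the one for $d_{bL}$ when $\eta\ge1$. If $\eta<1$, apply Proposition 9 with $\varepsilon$ a small absolute multiple of $\sqrt\eta$. This gives cones at distance at most $\delta$ with $d_{bL}\gtrsim\sqrt{\eta/m}$. Together with (10),
$$\sup d_{bL}(\Omega_k(C),\Omega_k(D))\gtrsim\sqrt{\eta/m}+\eta\asymp(d/m)^{1/4}\sqrt\delta+\sqrt{md}\,\delta.\qquad∎$$

## 5. Proof of Theorem 3

**Upper bound.** We use the Lasry–Lions regularization [5]. If $F$ is bounded and $L$-Lipschitz on a Euclidean space and $\lambda>0$, then
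$$\widetilde F(\xi)=\sup_{\xi'}\inf_{\xi''}\Big(F(\xi'')+\frac{|\xi'-\xi''|^2}{2\lambda}-\frac{|\xi-\xi'|^2}\lambda\Big)$$
is $L$-Lipschitz, has a $(2/\lambda)$-Lipschitz gradient, and satisfies $|\widetilde F-F|\le\lambda L^2$.

Let $Z\subset\Sigma$ be closed and nonempty, and let $0<r\le1$. Apply the regularization on $\mathbb R^{2d}$ to $F=\min\{1,\operatorname{dist}(\cdot,Z)/r\}$ with $\lambda=r^2/10$. Mollify the result so that it stays within $\frac14$ of $F$. Then compose with a fixed smooth nonincreasing function equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac34,\infty)$.

This produces a function $f$ with $\mathbf 1_Z\le f\le\mathbf 1_{Z^r}$ and $\|f\|_{C^2}\lesssim r^{-2}$. By Theorem 2(c), with $\delta=\delta_a(C,D)$,
$$\Omega_k(C,Z)\le\Omega_k(D,Z^r)+O(d\delta/r^2),$$
and likewise with $C$ and $D$ interchanged. If $0<d\delta\le1$, take $r=(d\delta)^{1/3}$. Otherwise the assertion is trivial.

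**Optimality.** Fix $d\ge3$; constants may now depend on $d$. By polarity assume $k\ge2$. Let $P_n$ be the cone over the regular $n$-gon from Section 4.2, with $n$ large. Cut off each vertex of the polygon at depth $n^{-3}$ by a line perpendicular to its radius, and let $P_n'$ be the cone over the resulting polygon. The $n$ new edges have length $2n^{-3}\cot(\pi/n)\asymp n^{-2}$. Put
$$C=P_n\times\mathbb R^{k-2}\times\{0\}^{d-k-1},\qquad D=P_n'\times\mathbb R^{k-2}\times\{0\}^{d-k-1}.$$
Then $\delta_a(C,D)\lesssim n^{-3}$. The $k$-faces of $C$ and $D$ correspond to the facets of $P_n$ and $P_n'$.

Let $Z$ consist of the pairs $(u,v)$ for which the $\mathbb R^3$-component $v'$ of $v$ has length at least $\frac12$ and is an outer normal of one of the new facets. Then $\Omega_k(D,Z)\gtrsim n\cdot n^{-2}=1/n$.

On the other hand, $\Omega_k(C)$ is carried by pairs for which $v'$ lies on the outer normal ray of a facet of $P_n$. These rays make angles $\gtrsim1/n$ with the new normals. So $\Omega_k(C,Z^{c/n})=0$ for a small $c>0$.

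Hence $d_{LP}(\Omega_k(C),\Omega_k(D))\gtrsim1/n$, while $\delta_a(C,D)\lesssim n^{-3}$. Letting $n\to\infty$ rules out every exponent larger than $\frac13$. ∎
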